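\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\st}{{\rm st}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cJ}{{\mathscr J}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bG}{{\mathbf G}}

\newenvironment{PROOF}[1]
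 {\begin{proof}\renewcommand{\qedsymbol}{$\square_{#1}$}}
 {\end{proof}}

\usepackage[hidelinks]{hyperref}

\begin{document}

\title[Forcing axioms without the well met condition]
{Forcing axioms without the well met condition: a short counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu=\mu^{<\mu}$ be uncountable. We give a short proof of Shelah's
theorem that the forcing axiom for $\mu^+$ dense sets fails for some
$\mu$-centered forcing notion whose increasing sequences of length $<\mu$
have least upper bounds. The forcing is a suborder of $\mu$-Cohen forcing,
and the axiom would yield an infinite decreasing sequence of ordinals.
A variant gives his separations between versions of the axiom.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Why Is the Well Met Condition Needed?}\

\smallskip
Throughout, $\mu=\mu^{<\mu}>\aleph_0$, so $\mu$ is regular, and
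$S=\{\delta<\mu^+:\cf(\delta)=\mu\}$. Stronger conditions are larger, and
``ub'', ``lub'' abbreviate upper bound and least upper bound.

Shelah \cite{Sh80} proved the consistency, with $2^\mu>\mu^+$, of a forcing
axiom for forcing notions with the following three properties. We keep the
labels of \cite{Sh1036}.
\begin{enumerate}
\item[$(1)_a$] Every increasing sequence of length $<\mu$ has a lub.
\item[$(2)_b$] For all conditions $p_\delta$ $(\delta<\mu^+)$ there are a club
$E\subseteq\mu^+$ and a regressive function $h$ on $E\cap S$ such that
$p_\delta,p_{\delta'}$ are compatible whenever $h(\delta)=h(\delta')$.
\item[$(3)_a$] (Well met.) Any two compatible conditions have a lub.
\end{enumerate}
The main theorem of \cite{Sh1036}, Conclusion 1.9 there, says that for every
such $\mu$ the axiom is false without $(3)_a$:
\begin{enumerate}
\item[$\boxplus$] \emph{Some forcing notion satisfying $(1)_a$ and $(2)_b$ has
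$\mu^+$ dense open subsets such that no directed set meets all of them.}
\end{enumerate}
Conclusion 1.10 there adds that one can keep $(3)_a$ if $(1)_a$ is weakened to
strategic completeness. We prove these two results in \ref{a6} and \ref{a7},
using no earlier theorem.

For $\mu=\aleph_1$, under CH and $2^{\aleph_1}>\aleph_2$, the need for the well
met condition goes back to Shelah and Stanley \cite{SS}; see the accounts in
\cite[\S3]{LHR} and \cite{TX}. The proof in \cite{Sh1036} forces a
uniformization of a colouring of a ladder system on $S$. It rests on a
non-uniformization theorem (\cite[1.7]{Sh1036}, after
\cite[Appendix, \S3]{Shf}), which is proved with chains of elementary
submodels and has a separate case for inaccessible $\mu$.

The simplest earlier argument we know, and the closest to ours, is
Ros{\l}anowski's \cite{Ro}, extracted from \cite[Appendix, 3.6(1)]{Shf}. He
colours the initial segments of $\mu^+$ members of ${}^\mu\mu$, and forces a
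club of $\mu$ together with a function that uniformizes the colouring on tails
of the club. This is done $\omega$ times, each colouring being defined from
the earlier clubs. The contradiction comes at the last point of the
intersection of the clubs below which two suitable functions agree. We share
three features with that argument: a family of $\mu^+$ functions, the
classification of conditions by restrictions to a level, and $\omega$ uses of
the axiom followed by counting. The last device is already present in the
weak diamond argument of Devlin and Shelah \cite{DS}.

Our simplification is to dispense with uniformization. There are no
colourings, clubs or uniformizing functions. A condition is a single partial
function, and it approximates a copy of the family in which every pair splits
earlier than before, unless it already splits at $0$. Some pair never splits
at $0$, so this cannot be done $\omega$ times. In particular we bypass
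\cite[1.7]{Sh1036} and do not reprove it.

\subsection{Which Versions of the Axiom Differ?}\

\smallskip
The other two main conclusions of \cite{Sh1036}, 2.1 and 3.10 there, separate
versions of the axiom after adding Cohen subsets of $\mu$. We obtain the
forcing notions for both from one construction, in \ref{b5} and \ref{b6}. The
properties involved are as follows. Of these, \S1 mentions only those in
\ref{x1}.

\begin{definition}\label{x1}
For a forcing notion $\bbP$:
\begin{enumerate}
\item[$(1)_b$] Every increasing sequence of length $<\mu$ has an ub.
\item[$(1)^+_c$] There is a relation $<_{\st}$ such that: $p<_{\st}q$ implies
$p<q$; $p'\le p<_{\st}q\le q'$ implies $p'<_{\st}q'$; every $p$ has a $q$ with
$p<_{\st}q$; and every $<_{\st}$-increasing sequence of length $<\mu$ has an
ub. (This implies strategic $\mu$-completeness.)
\item[$(2)^+_{a,\mu}$] As $(2)_b$, but $\{p_\delta:\delta\in U\}$ has a lub
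whenever $U\subseteq E\cap S$, $0<|U|<\mu$ and $h$ is constant on $U$.
Restricting to $|U|\le\theta$ gives $(2)^+_{a,\le\theta}$, and restricting to
pairs gives $(2)_a$.
\end{enumerate}
\end{definition}

\begin{definition}[{\cite{Sh546}, \cite[0.3]{Sh1036}}]\label{x2}
Fix a normal filter $D$ on $\mu^+$ containing $S$ and all clubs. In a generic
extension, $D$ stands for the filter it generates. For a limit ordinal
$\varepsilon<\mu$ consider this game of length $\varepsilon$ on $\bbP$. INC
moves first, the players alternate, and COM moves at limit stages. Move
$\zeta$ consists of a set $S_\zeta\in D$ included in the earlier ones, a
regressive function $h_\zeta$ on $S_\zeta$, and conditions $p_{\zeta,\delta}$
$(\delta\in S_\zeta)$ with $p_{\xi,\delta}\le p_{\zeta,\delta}$ for all
$\xi<\zeta$.

We say $\bbP$ satisfies $(2)^\varepsilon_{c,<\theta}$ when COM has a strategy
that always supplies a legal move and ensures that some $S_\varepsilon\in D$,
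included in every $S_\zeta$, has this property: if $U\subseteq S_\varepsilon$,
$|U|<\theta$ and each $h_\zeta$ is constant on $U$, then
$\{p_{\zeta,\delta}:\zeta<\varepsilon,\ \delta\in U\}$ has an ub. We define
$(2)^\varepsilon_{c,\le\theta}$ likewise, and $(2)^\varepsilon_c$ is
$(2)^\varepsilon_{c,\le2}$.
\end{definition}

\subsection{Preliminaries}\

\begin{notation}\label{z1}
1) $\lg(s)$ is the length of the sequence $s$, and $s\trianglelefteq t$ means
that $s$ is an initial segment of $t$.

\noindent
2) For a set $I$, the $\mu$-Cohen forcing $\bbC_I$ consists of the functions
$p$ from a subset of $I$ of size $<\mu$ to the nonempty sequences in
${}^{<\mu}\mu$. We let $p\le q$ when $\dom(p)\subseteq\dom(q)$ and
$p(i)\trianglelefteq q(i)$ for $i\in\dom(p)$. Unions of conditions are taken
coordinatewise. The union of a chain of length $<\mu$, or of fewer than $\mu$
conditions having an ub, is their lub in $\bbC_I$.
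\end{notation}

\begin{observation}\label{z2}
1) If $\bbP$ is the union of $\mu$ sets of pairwise compatible conditions, it
satisfies $(2)_b$. If every nonempty subset of size $<\mu$ of one of these
sets has a lub, it satisfies $(2)^+_{a,\mu}$.

\noindent
2) Suppose $\bbP$ has no maximal element, $\bbQ\subseteq\bbP$ is dense, and
every increasing sequence of length $<\mu$ from $\bbQ$ has an ub in $\bbP$.
Then $\bbP$ satisfies $(1)^+_c$.
\end{observation}

\begin{PROOF}{\ref{z2}}
1) For $\delta\ge\mu$ let $h(\delta)<\mu$ be the index of a set containing
$p_\delta$.

\noindent
2) Let $p<_{\st}q$ mean that $p\le r<q$ for some $r\in\bbQ$. The first three
demands are immediate. A $<_{\st}$-increasing sequence of limit length
interleaves with an increasing sequence from $\bbQ$, which gives the fourth.
\end{PROOF}

\section{Lowering the splitting levels; the example}

\begin{hypothesis}\label{a1}
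$X$ denotes a subset of ${}^\mu\mu$ of cardinality $\mu^+$.
\end{hypothesis}

\begin{definition}\label{a2}
1) Sequences $s,t$ \emph{split below $\xi$} when $s(\zeta)\ne t(\zeta)$ for
some $\zeta<\xi$ at which both are defined.

\noindent
2) For distinct $x,y\in{}^\mu\mu$ let
\[
\Delta(x,y)=\min\{\zeta:x(\zeta)\ne y(\zeta)\},\qquad
d(x,y)=\max\{1,\Delta(x,y)\}.
\]
3) A function $f:X\to{}^\mu\mu$ \emph{lowers} $X$ when $f(x),f(y)$ split below
$d(x,y)$ for all distinct $x,y\in X$. Such an $f$ is one-to-one.
\end{definition}

\begin{claim}\label{a3}
Some $X$ is lowered by no function.
\end{claim}

\begin{PROOF}{\ref{a3}}
Otherwise start with any $X_0$, let $f_n$ lower $X_n$, and let
$X_{n+1}=f_n[X_n]$, which again has cardinality $\mu^+$. For $x\in X_0$ put
$x_0=x$ and $x_{n+1}=f_n(x_n)$. Since $\mu^{\aleph_0}=\mu$, there are distinct
$x,y\in X_0$ with $x_n(0)=y_n(0)$ for every $n$. Then
$d(x_n,y_n)=\Delta(x_n,y_n)$ for every $n$, so
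\[
\Delta(x_0,y_0)>\Delta(x_1,y_1)>\Delta(x_2,y_2)>\cdots,
\]
which is impossible.
\end{PROOF}

\begin{definition}\label{a4}
For distinct $x,y\in X$ let
\[
\cI_{x,y}=\{p\in\bbC_X: x,y\in\dom(p)\text{ and }p(x),p(y)
\text{ split below }d(x,y)\},
\]
an upward closed subset of $\bbC_X$. Let $\bbQ_X$ be the suborder of $\bbC_X$
consisting of those $p$ that belong to $\cI_{x,y}$ for all distinct
$x,y\in\dom(p)$.
\end{definition}

\begin{claim}\label{a5}
1) $\bbQ_X$ satisfies $(1)_a$.

\noindent
2) Each $\cI_{x,y}\cap\bbQ_X$ is dense open in $\bbQ_X$, and $\bbQ_X$ has no
maximal element.

\noindent
3) $\bbQ_X$ is the union of $\mu$ sets, in each of which any fewer than $\mu$
conditions have an ub in $\bbQ_X$.

\noindent
4) If a directed $G\subseteq\bbC_X$ meets every $\cI_{x,y}$, then some function
lowers $X$.
\end{claim}

\begin{PROOF}{\ref{a5}}
1) Take the union. Any two points of its domain lie in the domain of one term
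of the sequence, and splitting persists under extension.

\smallskip\noindent
2) It suffices to add a given $z\in X\setminus\dom(p)$ to the domain of
$p\in\bbQ_X$. Give it the value $\langle\nu\rangle$, where $\nu<\mu$ differs
from $p(x)(0)$ for all $x\in\dom(p)$. This value splits from each $p(x)$ below
$1\le d(x,z)$.

\smallskip\noindent
3) For $p\in\bbQ_X$ choose $\gamma<\mu$ larger than every $\lg(p(x))$ and such
that the restrictions $x\rest\gamma$, $x\in\dom(p)$, are distinct. Call
\[
\big(\gamma,\ \{(x\rest\gamma,p(x)):x\in\dom(p)\}\big)
\]
the \emph{type} of $p$. There are at most $\mu^{<\mu}=\mu$ types. Let $p_i$
$(i<i_*<\mu)$ have the same type. The type determines $p_i(x)$ from
$x\rest\gamma$, so the $p_i$ agree wherever two of them are defined. Let $r$ be
their union. Choose distinct $\nu_x<\mu$ for $x\in\dom(r)$, and let
$q(x)=r(x){}^\frown\langle\nu_x\rangle$. Then $q$ is above every $p_i$.

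To see that $q\in\bbQ_X$, take distinct $x,y\in\dom(q)$. Let
$x',y'\in\dom(p_0)$ have the same restrictions to $\gamma$ as $x,y$
respectively, so $r(x)=p_0(x')$ and $r(y)=p_0(y')$. If $x'\ne y'$, then
$\Delta(x,y)=\Delta(x',y')$, so $r(x),r(y)$ already split below $d(x,y)$. If
$x'=y'$, then $r(x)=r(y)$, and $q(x),q(y)$ differ at
$\lg(r(x))<\gamma\le\Delta(x,y)$.

\smallskip\noindent
4) For $x\in X$, the sequences $p(x)$ with $p\in G$ and $x\in\dom(p)$ are
pairwise comparable. Let $f(x)\in{}^\mu\mu$ extend them all. Since $G$ meets
$\cI_{x,y}$, the sequences $f(x),f(y)$ split below $d(x,y)$.
\end{PROOF}

\begin{conclusion}\label{a6}
For every $\mu=\mu^{<\mu}>\aleph_0$ there is a forcing notion $\bbQ$ of
cardinality $\mu^+$ such that:
\begin{enumerate}
\item[(a)] $\bbQ$ satisfies $(1)_a$;
\item[(b)] $\bbQ$ is $\mu$-centered, and so satisfies $(2)_b$;
\item[(c)] there are $\mu^+$ dense open subsets of $\bbQ$ such that no directed
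$G\subseteq\bbQ$ meets all of them.
\end{enumerate}
\end{conclusion}

\begin{PROOF}{\ref{a6}}
Take $X$ from \ref{a3}, $\bbQ=\bbQ_X$ and the sets $\cI_{x,y}\cap\bbQ$. Apply
\ref{a5} and \ref{z2}(1). The cardinality is $(\mu^+)^{<\mu}=\mu^+$.
\end{PROOF}

\begin{conclusion}\label{a7}
There is also a forcing notion $\bbP$ satisfying clauses (b), (c) of \ref{a6}
together with $(1)^+_c$, $(3)_a$ and $(2)^+_{a,\mu}$, hence $(2)_a$.
\end{conclusion}

\begin{PROOF}{\ref{a7}}
With the same $X$, let $\bbP$ be the downward closure of $\bbQ_X$ in $\bbC_X$.
Then $\bbQ_X$ is dense in $\bbP$, so $(1)^+_c$ holds by \ref{z2}(2). If fewer
than $\mu$ conditions have an ub in $\bbP$, their union lies below it, hence
belongs to $\bbP$ and is their lub. This gives $(3)_a$. Applied to the downward
closures of the sets in \ref{a5}(3), it gives (b) and $(2)^+_{a,\mu}$. The sets
$\cI_{x,y}\cap\bbP$ witness (c), by \ref{a5}(2),(4).
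\end{PROOF}

\begin{remark}
The failure of $(3)_a$ in $\bbQ_X$ is easy to see. If $0<\lg(s)<\Delta(x,y)$,
the conditions $\{(x,s)\}$ and $\{(y,s)\}$ are compatible. An ub has to choose
how the two copies of $s$ split, and no choice is least.
\end{remark}

\section{Separating versions of the axiom}

Three ideas in this section come from \cite[\S2, \S3]{Sh1036}: allowing fewer
than $\theta$ values at a point, making demands only at prescribed
cofinalities, and taking the parameter Cohen generic. We carry them out on the
tree ${}^{<\mu}\mu$ instead of a ladder system.

\begin{hypothesis}\label{b1}
$X$ is as in \ref{a1}, $\theta$ is a cardinal with $2\le\theta<\mu$, and
$\Sigma$ is a set of infinite regular cardinals below $\mu$. Let
$T=\{t\in{}^{<\mu}\mu:\cf(\lg(t))\in\Sigma\}$.
\end{hypothesis}

\begin{definition}\label{b2}
1) $\bbP=\bbP_{X,\theta,\Sigma}$ consists of the pairs $(p,g)$ where
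$p\in\bbC_X$, $g$ is a function from a subset of $T$ of size $<\mu$ to
$[\mu]^{<\theta}$, and
\begin{enumerate}
\item[$(*)$] if $t\in T$ and $t\trianglelefteq p(x)$, then $t\in\dom(g)$ and
$x(\lg(t))\in g(t)$.
\end{enumerate}
We let $(p,g)\le(p',g')$ when $p\le p'$ and $g\subseteq g'$.

\noindent
2) $(p,g)$ is \emph{separated} when the $p(x)$, $x\in\dom(p)$, are pairwise
incomparable and no member of $\dom(g)$ properly extends any of them.

\noindent
3) The \emph{type} of $(p,g)$ is
$(\gamma,g,\{(x\rest\gamma,p(x)):x\in\dom(p)\})$, where $\gamma$ is least such
that the $x\rest\gamma$ are distinct. There are at most $\mu$ types.

\noindent
4) For $x\in X$ and $\xi<\mu$ let
$\cJ_{x,\xi}=\{(p,g)\in\bbP:x\in\dom(p),\ \lg(p(x))\ge\xi\}$.
\end{definition}

\begin{claim}\label{b3}
Let $\varepsilon<\mu$ be a limit ordinal.

\noindent
1) $\bbP$ has cardinality $\mu^+$ and satisfies $(3)_a$ and $(2)^+_{a,\mu}$.

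\noindent
2) The separated conditions are dense, and each $\cJ_{x,\xi}$ is dense open.

\noindent
3) Let $0<|U|<\mu$. For $u\in U$ let
$\langle(p_{\zeta,u},g_{\zeta,u}):\zeta<\varepsilon\rangle$ be an increasing
sequence of separated conditions, whose types do not depend on $u$. If
$|U|<\theta$ or $\cf(\varepsilon)\notin\Sigma$, all these conditions have a
common ub.

\noindent
4) $\bbP$ satisfies $(1)^+_c$ and $(2)^\varepsilon_{c,<\theta}$. If
$\cf(\varepsilon)\notin\Sigma$, it satisfies $(2)^\varepsilon_{c,<\mu}$.
\end{claim}

\begin{PROOF}{\ref{b3}}
1) The cardinality is $(\mu^+)^{<\mu}=\mu^+$. Let $(p,g)$ be the union of two
compatible conditions, or of fewer than $\mu$ conditions of one type. Then $g$
is a function and each $p(x)$ is the value at $x$ in one of the given
conditions. So $(*)$ is inherited and $(p,g)$ is their lub. Now use
\ref{z2}(1).

\smallskip\noindent
2) Given $(p,g)$, put $p(x)=\langle0\rangle$ if $x\notin\dom(p)$. Append to
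each $p(y)$ an ordinal $\nu_y$, these being distinct and occurring in no member
of $\ran(p)\cup\dom(g)$. The new initial segments have successor length, so the
result is a condition, and it is separated. Now prolong the value at $x$ to
length $\ge\xi$. Its new initial segments $t\in T$ are not in $\dom(g)$, so we
may put $g(t)=\{x(\lg(t))\}$. In particular $\bbP$ has no maximal element.

\smallskip\noindent
3) By the proof of (1), the union $(p_\zeta,g_\zeta)$ over $u\in U$ is a
condition, and these increase with $\zeta$. Let $(p,g)$ be their union. Clause
$(*)$ can fail only for $t=p(x)\in T$ such that every $p_\zeta(x)$ that is
defined is a proper initial segment of $t$. Then
$\cf(\lg(t))=\cf(\varepsilon)$, so we are done if
$\cf(\varepsilon)\notin\Sigma$.

Assume $|U|<\theta$ and consider such $x,t$. We have $t\notin\dom(g)$, since
otherwise $t\in\dom(g_{\zeta,u})$ would properly extend $p_{\zeta,u}(x)$ for
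large $\zeta$ and suitable $u$. For each $u$, at most one
$y\in\bigcup_\zeta\dom(p_{\zeta,u})$ has $p(y)=t$, since two would have
comparable values in some $p_{\zeta,u}$. So $\{y(\lg(t)):p(y)=t\}$ has size
$\le|U|<\theta$. Let it be $g(t)$, for each such $t$. This gives the required
ub.

\smallskip\noindent
4) Part (3) with $|U|=1$, part (2) and \ref{z2}(2) give $(1)^+_c$. At a move
$\zeta$ of COM let $S_\zeta=\bigcap_{\xi<\zeta}S_\xi\setminus\mu$. For
$\delta\in S_\zeta$ he plays a separated ub of the earlier conditions at
$\delta$, and lets $h_\zeta(\delta)<\mu$ code its type. At a limit stage his
earlier moves are cofinal, so an ub exists by (3). At the end take
$S_\varepsilon=\bigcap_\zeta S_\zeta$ and apply (3) to his moves, which are
cofinal in $\varepsilon$.
\end{PROOF}

\begin{theorem}\label{b4}
Let $\bG\subseteq\bbC_{\mu^+}$ be generic over $\bV$, adding the functions
$x_\delta\in{}^\mu\mu$ $(\delta<\mu^+)$, and let $X=\{x_\delta:\delta<\mu^+\}$.
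In $\bV[\bG]$ let $\bbR$ satisfy $(2)^\varepsilon_{c,\le\theta}$, where
$\varepsilon<\mu$ and $\cf(\varepsilon)\in\Sigma$. Then $\bbR$ forces that no
directed subset of $\bbP_{X,\theta,\Sigma}$ meets every $\cJ_{x,\xi}$.
\end{theorem}

\begin{PROOF}{\ref{b4}}
The forcing $\bbC=\bbC_{\mu^+}$ is $(<\mu)$-complete and $\mu^+$-c.c. So it
preserves cofinalities and $\mu^{<\mu}=\mu$, and every name for a member of $D$
is forced to include some fixed member of $D$ from $\bV$.

By taking unions, a directed set as in the statement gives $f:X\to{}^\mu\mu$
and a partial function $g:T\to([\mu]^{<\theta})^{\bV}$ such that
\begin{enumerate}
\item[$(*)_1$] the proper initial segments of each $f(x)$ lie in $\bV$, and if
$t\in T$ and $t\trianglelefteq f(x)$, then $x(\lg(t))\in g(t)$.
\end{enumerate}
Toward a contradiction, let $a_*\in\bbC$ force that $r_*\in\bbR$ forces this of
$f,g$, and that $\mathbf{st}$ is a winning strategy for COM on $\bbR$. We work
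in $\bV$, above $a_*$, and do not mark names.

By induction on $\zeta<\varepsilon$ we choose $\bbC$-names for the moves
$(S_\zeta,h_\zeta,\langle r_{\zeta,\delta}:\delta\in S_\zeta\rangle)$ of a play
in which COM follows $\mathbf{st}$. At a move $\zeta$ of INC, let $h_\zeta$ be
constantly $0$, and let $S_\zeta\subseteq S$ be a member of $D$ from $\bV$ that
is forced to be included in the earlier sets. For $\delta\in S_\zeta$ we then
choose, in this order:
\begin{enumerate}
\item[$(*)_2$]
\begin{enumerate}
\item[(a)] $a'_{\zeta,\delta}\in\bbC$ with $\delta$ in its domain, above $a_*$
and above $a_{\xi,\delta}$ for all earlier moves $\xi$ of INC; let
$\gamma_{\zeta,\delta}=\lg(a'_{\zeta,\delta}(\delta))$;
\item[(b)] a name $r_{\zeta,\delta}$ for a condition above $r_{\zeta-1,\delta}$
(above $r_*$ if $\zeta=0$) that decides
$f(x_\delta)\rest\gamma_{\zeta,\delta}$;
\item[(c)] $a_{\zeta,\delta}\ge a'_{\zeta,\delta}$ that forces the value decided
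in (b) to be a specific $t_{\zeta,\delta}\in\bV$, decides $h_\xi(\delta)$ for
all $\xi<\zeta$, and has
$\lg(a_{\zeta,\delta}(\delta))>\gamma_{\zeta,\delta}$.
\end{enumerate}
\end{enumerate}

Take $Y\in D$ forced to be included in a set $S_\varepsilon$ witnessing that COM
wins. For $\delta\in Y$ let $a_\delta=\bigcup_\zeta a_{\zeta,\delta}$ and
$t_\delta=\bigcup_\zeta t_{\zeta,\delta}$. Both unions are increasing and run
over the moves of INC, which are cofinal in $\varepsilon$. The
$\gamma_{\zeta,\delta}$ increase strictly, so by $(*)_2$:
\begin{enumerate}
\item[$(*)_3$] $\lg(a_\delta(\delta))=\lg(t_\delta)=\sup_\zeta
\gamma_{\zeta,\delta}$ has cofinality $\cf(\varepsilon)$, so $t_\delta\in T$.
Also $a_\delta$ decides every $h_\zeta(\delta)$, and forces that any ub of
$\{r_{\zeta,\delta}:\zeta<\varepsilon\}$ forces
$t_\delta\trianglelefteq f(x_\delta)$.
\end{enumerate}
Since $\cf(\delta)=\mu$, the set $\dom(a_\delta)\cap\delta$ and the decided
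values of the $h_\zeta(\delta)$ are bounded below $\delta$. By Fodor's lemma and
$\mu^{<\mu}=\mu$, there is a stationary $Y'\subseteq Y$ on which
$a_\delta\rest\delta$, the sequence of these values, and $t_\delta=t$ are all
constant. Choose $\delta_i\in Y'$ $(i<\theta)$ with
$\dom(a_{\delta_i})\subseteq\delta_j$ for $i<j$. The union $a$ of the
$a_{\delta_i}$ is a condition, and $a(\delta_i)=a_{\delta_i}(\delta_i)$ has
length $\lg(t)$. Extend $a$ by appending $i$ to $a(\delta_i)$, for each
$i<\theta$.

The resulting condition forces $x_{\delta_i}(\lg(t))=i$ for all $i<\theta$. As
COM wins, it also forces that
$\{r_{\zeta,\delta_i}:\zeta<\varepsilon,\ i<\theta\}$ has an ub. By $(*)_3$ and
$(*)_1$, that ub forces $\theta\subseteq g(t)$, contradicting
$g(t)\in([\mu]^{<\theta})^{\bV}$.
\end{PROOF}

\begin{conclusion}\label{b5}
Let $2\le\theta<\mu$. After adding $\mu^+$ many $\mu$-Cohens there is a forcing
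notion $\bbP$ of cardinality $\mu^+$ such that:
\begin{enumerate}
\item[(a)] $\bbP$ satisfies $(1)^+_c$, $(2)^+_{a,\mu}$, $(3)_a$ and
$(2)^\varepsilon_{c,<\theta}$ for every limit $\varepsilon<\mu$, hence
$(2)^\varepsilon_c$ if $\theta\ge3$;
\item[(b)] for some $\mu^+$ dense open subsets of $\bbP$, no $\bbR$ satisfying
$(1)_b+(2)^+_{a,\le\theta}$, or just $(2)^\varepsilon_{c,\le\theta}$ for some
limit $\varepsilon<\mu$, adds a directed set meeting them all. So $\bbP$ is
equivalent to no such $\bbR$.
\end{enumerate}
\end{conclusion}

\begin{PROOF}{\ref{b5}}
Apply \ref{b3} and \ref{b4} with $\Sigma$ the set of all infinite regular
cardinals below $\mu$. It remains to see that $(1)_b+(2)^+_{a,\le\theta}$
implies $(2)^\varepsilon_{c,\le\theta}$. At his moves COM plays upper bounds,
together with the regressive function given for them by $(2)^+_{a,\le\theta}$,
shrinking $S_\zeta$ to its domain. For $U$ as in \ref{x2}, the lubs of
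$\{p_{\zeta,\delta}:\delta\in U\}$ exist at his moves $\zeta$ and increase with
$\zeta$. By $(1)_b$ they have an ub.
\end{PROOF}

\begin{conclusion}\label{b6}
Let $\aleph_0\le\sigma=\cf(\sigma)<\mu$. After adding $\mu^+$ many $\mu$-Cohens
there is a forcing notion $\bbP$ of cardinality $\mu^+$ such that:
\begin{enumerate}
\item[(a)] $\bbP$ satisfies $(1)^+_c$, and $(2)^\partial_c$ for every infinite
regular $\partial<\mu$ other than $\sigma$;
\item[(b)] for some $\mu^+$ dense open subsets of $\bbP$, no $\bbR$ satisfying
$(2)^\sigma_c$ adds a directed set meeting them all. In particular $\bbP$ fails
$(2)^\sigma_c$.
\end{enumerate}
\end{conclusion}

\begin{PROOF}{\ref{b6}}
Apply \ref{b3} and \ref{b4} with $\theta=2$ and $\Sigma=\{\sigma\}$.
\end{PROOF}

\begin{remark}
1) We read the game condition in clause (b) of \cite[2.1]{Sh1036} as
$(2)^\varepsilon_{c,\le\theta}$. The restriction $\theta\ge3$ in \ref{b5}(a) is
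then unavoidable, since $\bbP$ adds a generic for itself. It also appears in
\cite[2.8(5)]{Sh1036}.

\noindent
2) The consequences for the axioms themselves, such as \cite[3.10(3)]{Sh1036},
are drawn as in that paper, by taking for $\bbR$ an iteration that forces the
relevant axiom. That step uses the iteration theory of \cite{Sh546}, to which
we add nothing.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DS}
K. J. Devlin and S. Shelah, \emph{A weak version of $\diamondsuit$ which follows
from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. \textbf{29} (1978), 239--247.

\bibitem{LHR}
C. Lambie-Hanson and A. Rinot, \emph{Knaster and friends I: Closed colorings and
precalibers}, arXiv:1809.08480.

\bibitem{Ro}
A. Ros{\l}anowski, \emph{Explicit example of collapsing $\kappa^+$ in iteration
of $\kappa$-proper forcings}, arXiv:1808.01636.

\bibitem{Sh80}
S. Shelah, \emph{A weak generalization of MA to higher cardinals}, Israel J.
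Math. \textbf{30} (1978), 297--306.

\bibitem{Shf}
S. Shelah, \emph{Proper and improper forcing}, 2nd ed., Springer, 1998.

\bibitem{Sh546}
S. Shelah, \emph{Was Sierpi\'nski right? IV}, J. Symbolic Logic \textbf{65}
(2000), 1031--1054.

\bibitem{Sh1036}
S. Shelah, \emph{Forcing axioms for $\lambda$-complete $\mu^+$-c.c.},
arXiv:1310.4042. Statement numbers refer to the version of 2020-07-29.

\bibitem{SS}
S. Shelah and L. Stanley, \emph{Generalized Martin's axiom and Souslin's
hypothesis for higher cardinals}, Israel J. Math. \textbf{43} (1982), 225--236.

\bibitem{TX}
S. Todor\v{c}evi\'c and S. Xiong, \emph{An inconsistent forcing axiom at
$\omega_2$}, arXiv:2008.01225.

\end{thebibliography}

\end{document}
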